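\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newcommand{\A}{\mathcal L}
\newcommand{\AI}{\mathcal L^{-1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathbb G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\textbf{The Global Harnack Principle for Local and Nonlocal Filtration Equations: the Optimal Class of Nonlinearities}}
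\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative solutions of the Dirichlet problem for $\partial_tu+\A F(u)=0$ in a bounded domain of $\mathbb R^N$. The operator $\A$ is symmetric, local or nonlocal, of order $2s$, with first eigenfunction $\Phi\asymp\dist(\cdot,\partial\Omega)^\gamma$. Bonforte and Fuertes Mor\'an proved global Harnack inequalities under the condition $0<\mu_0\le FF''/(F')^2\le\mu_1<1$, with time rates that match only for pure powers. We remove this condition. If $M(t)$ is the $\Phi$-weighted mean of $u(t)$, we prove
$$c\,F(cM(t))\,\Phi(x)\le F(u(t,x))\le C\,F(CM(t))\,\Phi(x)\qquad\text{whenever }M(t)\le\kappa M(0),$$
with constants independent of the solution. For $\gamma<2s$, under two-sided Green function bounds, this holds if and only if the lower growth index of $F$ exceeds $1-2s/(N+\gamma)$. No convexity, smoothness or doubling is needed. For $\gamma\ge2s$ we find the exact class for the estimate without constants inside $F$. An example shows that in general these inner constants cannot be removed, even for convex $F$. When $\gamma<2s$, a large-time version holds for every continuous increasing $F$. For nonlinearities of porous medium type we obtain matching time rates, and lower bounds for all $t>0$ in the nonlocal case.
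\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about pointwise two-sided estimates for nonnegative solutions of the filtration equation
\begin{equation}\label{eq}
\partial_tu+\A F(u)=0\qquad\text{in }(0,\infty)\times\Omega
\end{equation}
with zero Dirichlet conditions, where $\Omega\subset\mathbb R^N$ is a bounded $C^{1,1}$ domain. The operator is described by its order $2s<N$ and by a boundary exponent $\gamma$, with $s,\gamma\in(0,1]$. The models are the Laplacian and the Restricted, Censored and Spectral Fractional Laplacians (RFL, CFL, SFL). A Global Harnack Principle (GHP) bounds $F(u(t))$ from both sides by multiples of the first eigenfunction $\Phi$. We ask for which nonlinearities $F$ it is true.

\smallskip
\noindent\textit{Known global estimates.} For $u_t=\Delta u^m$ with $m>1$, such bounds go back to Aronson and Peletier \cite{AP}; see \cite{BP} for some non-power nonlinearities. The nonlocal theory for powers is due to Bonforte, Figalli, Ros-Oton and V\'azquez \cite{BV1,BFR,BFV1}, and it underlies the recent boundary regularity results of \cite{HJX}. For fast diffusion, $m<1$, see \cite{DKV,BF,BII,KY}.

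The closest work is that of Bonforte and Fuertes Mor\'an \cite{BFM}, which builds on \cite{BV2}. They assume the Crandall--Pierre condition
\begin{equation}\label{N1}\tag{N1}
0<1-\frac1{m_0}\le\frac{FF''}{(F')^2}\le1-\frac1{m_1}<1 .
\end{equation}
Their first main theorem states that, if $(\gamma-2s)m_1\le\gamma$, then after a waiting time
\begin{equation}\label{old}
c\,t^{-\frac{m_0}{m_0-1}}\,\Phi\le F(u(t))\le C\,t^{-\frac{m_1}{m_1-1}}\,\Phi .
\end{equation}
They also give versions for all $t>0$ when $\A$ is nonlocal. The two rates in \eqref{old} agree only for pure powers. Moreover, \eqref{N1} is restrictive. For $F(u)=u^2+u^{10}$ one has $FF''/(F')^2=3/2$ at $u^8=1/5$, so even this sum of powers is not covered.

\smallskip
\noindent\textit{The optimal class of nonlinearities.} We replace \eqref{N1} by growth conditions that involve no derivative of $F$, and we prove that they are necessary. When $\gamma<2s$, as for the Laplacian, the RFL and the CFL, there is only one condition: $F$ must grow at least like a power $p>1-2s/(N+\gamma)$. In particular one set of constants serves all convex $F$. When $\gamma\ge2s$ there is also an upper growth condition. Slow, linear and fast diffusion are treated together, and $F$ may alternate between them.

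\smallskip
\noindent\textit{Working without the B\'enilan--Crandall inequality.} The Green function method of \cite{BV1,BV2} controls time integrals of $F(u)$. These are turned into pointwise bounds by the time monotonicity of \cite{BC,CP}, which is where \eqref{N1} enters. We use instead auxiliary solutions that are monotone in time because of their initial data.

The main difficulty is the lower bound. We first show, by lowering the level of a logarithmic entropy, that the set where $u$ is small acquires small capacity. We then absorb the solution on that set. This produces a monotone subsolution, and with it a fixed set on which $u$ stays large. Finally we fill the complement by an iteration with time-dependent levels. The classical ingredients are De Giorgi's iteration, Moser's logarithmic estimate, and the idea of expansion of positivity \cite{DGV}.

\smallskip
\noindent\textbf{Plan of the paper.} Section \ref{s2} contains the assumptions and the main results. Upper bounds are in Section \ref{s3} and weighted $L^1$ estimates in Section \ref{s4}. Section \ref{s5} proves the lower bounds and the three forms of the GHP. Section \ref{s6} proves optimality, and Section \ref{s7} gives examples.

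\begin{nota}
We write $d(x)=\dist(x,\partial\Omega)$, $a\wedge b=\min\{a,b\}$, and $a\asymp b$ if $ca\le b\le Ca$. Unless stated otherwise, the positive constants $c,C$ depend only on $\A$, $\Omega$, the numbers $A,p,q$ in the hypotheses in force, and any parameters indicated. They do not otherwise depend on $F$ or on $u$. Inequalities between functions hold a.e.\ in $\Omega$.
\end{nota}

\section{Statement of the Problem}\label{s2}

\subsection{The operator and its kernels}

Throughout, $\A$ is a positive self-adjoint operator on $L^2(\Omega)$ which is sub-Markovian: $0\le f\le1$ implies $0\le e^{-t\A}f\le1$. These are assumptions (A1), (A2) of \cite{BFM} together with symmetry, which holds in all the examples there. We always assume that $\AI$ has a kernel $\K$ with
\begin{equation}\label{K2}\tag{K2}
c\,d(x)^\gamma d(y)^\gamma\le\K(x,y)\le\frac{C}{|x-y|^{N-2s}}\Big(\frac{d(x)}{|x-y|}\wedge1\Big)^\gamma\Big(\frac{d(y)}{|x-y|}\wedge1\Big)^\gamma .
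\end{equation}
We say that (K4) holds if $\K$ is comparable to the right-hand side. This is used only for the necessity results.

Under \eqref{K2} the first eigenfunction, $\A\Phi=\lambda_1\Phi$, satisfies $\Phi\asymp d^\gamma$; see \cite{BFV2}. We normalize $\|\Phi\|_\infty=1$. We also multiply Lebesgue measure by a constant so that $\dd\mu=\Phi\dd x$ is a probability measure. Kernels, the product $\la f,g\ra=\int_\Omega fg\dd x$ and its norm $\|\cdot\|$ refer to this normalization.

For small times we consider operators whose quadratic form is
$$\frac12\iint_{\Omega\times\Omega}(f(x)-f(y))^2K(x,y)\dd x\dd y+\int_\Omega Bf^2\dd x,\qquad B\ge0,$$
where $K$ is symmetric and satisfies one of the conditions
$$\text{(L1)}\quad K(x,y)\ge c,\qquad\qquad\text{(L2)}\quad K(x,y)\ge c\,d(x)^\gamma d(y)^\gamma .$$

\subsection{The nonlinearity $F$}

The only standing assumption is that $F$ is an increasing homeomorphism of $[0,\infty)$. We write $\beta=F^{-1}$. In the following conditions $A\ge1$, and the inequalities are required for all $r>0$ and $\lambda\ge1$:
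\begin{gather}
F(\lambda r)\ge A^{-1}\lambda^pF(r)\quad\text{for some }p>p_*:=1-\frac{2s}{N+\gamma};\label{F1}\tag{F1}\\
\text{either }\gamma<2s,\quad\text{or }F(\lambda r)\le A\lambda^qF(r)\text{ for some }q\ge1\text{ with }(\gamma-2s)q<\gamma.\label{F2}\tag{F2}
\end{gather}
Up to the value of $A$, \eqref{F1} says that $\beta(\lambda k)\le(A\lambda)^{1/p}\beta(k)$ for $\lambda\ge1$. Likewise, \eqref{F2} says that
\begin{equation}\label{Fb}
\beta(\lambda k)\le A\lambda^b\beta(k)\qquad\text{for }k>0,\ 0<\lambda\le1,
\end{equation}
for some $b\in[0,1]$ with $b>1-2s/\gamma$: take $b=0$ if $\gamma<2s$, and $b=1/q$ otherwise. We call $F$ \emph{doubling} if $F(2r)/F(r)$ is bounded.

We denote by $Y_L\ge0$ the solution of $Y'=-F(Y)$ with $Y(0)=L$. If $\int^\infty\dd r/F<\infty$ we allow $L=\infty$, so that $\int_{Y_\infty(t)}^\infty\dd r/F(r)=t$.

\subsection{Minimal solutions}\label{s23}

We need solutions for some auxiliary operators as well. Call a positive self-adjoint sub-Markovian operator $\cA$ \emph{admissible} if $0\le\cA^{-1}f\le\AI f$ for all $f\ge0$. Then $\cA+V$ is admissible for every bounded $V\ge0$.

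Extend $F$ as an odd function. By Brezis and Strauss \cite{BS}, for $h>0$ and bounded $f$ the equation $w+h\cA F(w)=f$ has a unique solution. The map $f\mapsto w$ is an order-preserving contraction in $L^1$ and does not increase any $L^r$ norm. As $h\to0$ we have $\cA^{-1}(f-w)=hF(w)\to0$ and $\|w\|\le\|f\|$, so $w\to f$ in $L^2$. Hence, for bounded $z_0,g\ge0$ depending only on $x$, the Crandall--Liggett theorem \cite{CL} shows that the scheme
\begin{equation}\label{scheme}
z_{j+1}+h\,\cA F(z_{j+1})=z_j+hg
\end{equation}
converges in $L^1$, locally uniformly in time. The limit $z\in C([0,\infty);L^1)$ is the mild solution of $z_t+\cA F(z)=g$. Summing \eqref{scheme} gives
\begin{equation}\label{dual}
\int_{t}^{t'}F(z(\tau))\dd\tau=\cA^{-1}\big(z(t)-z(t')+(t'-t)g\big).
\end{equation}
Comparison in \eqref{scheme} gives the following facts.
\begin{itemize}
\item The solution increases with $z_0$ and $g$, and decreases when a potential $V\ge0$ is added to $\cA$.
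\item If $z_0=0$, then $z$ is nondecreasing in time.
\item If $g=0$, then $z$ is nonincreasing in time when $z_0$ is a constant, or $z_0=\beta(\psi)$ with $\cA\psi\ge0$, or the minimum of two such functions. Indeed $z_1\le z_0$ in each case.
\end{itemize}

For $\cA=\A$ and $g=0$ the semigroup is also a contraction in $L^1(\mu)$, by Kato's inequality \eqref{kato} below with $\psi=\Phi$. For $0\le u_0\in L^1(\mu)$, the \emph{solution} of \eqref{eq} is the increasing limit of the mild solutions with data $u_0\wedge n$. This defines an order-preserving continuous semigroup in $L^1(\mu)$. Under \eqref{N1} these are the minimal weak dual solutions of \cite{BV2,BFM}. We always take $u_0\not\equiv0$ and set
$$M(t)=\la u(t),\Phi\ra,\qquad M_0=M(0).$$
The function $M$ is continuous and nonincreasing. It tends to $0$, by \eqref{FUB} below and the contraction property.

\subsection{Main results}

The first result holds for local and nonlocal operators. Its waiting time is the time needed to lose a fixed fraction of the weighted mass.

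\begin{thm}[\textbf{GHP I}]\label{T1}
Let $F$ satisfy \eqref{F1} and \eqref{F2}. There are constants $\kappa,c\in(0,1)$ and $C$, depending only on $\A,\Omega,A,p,q$, such that every solution satisfies
\begin{equation}\label{GHP}
c\,F(cM(t))\,\Phi\le F(u(t))\le C\,F(CM(t))\,\Phi\qquad\text{whenever }M(t)\le\kappa M_0 .
\end{equation}
If $F$ is doubling, which is automatic when $\gamma\ge2s$, then $F(u(t))\asymp F(M(t))\Phi$ at these times, with constants depending also on the doubling constant. In particular,
\begin{equation}\label{BH}
\sup_\Omega\frac{F(u(t))}{\Phi}\le C\inf_\Omega\frac{F(u(t))}{\Phi}\qquad\text{whenever }M(t)\le\kappa M_0 .
\end{equation}
\end{thm}

We say that \eqref{GHP} or \eqref{BH} holds \emph{uniformly} if it holds for all bounded solutions with the same constants. These constants may depend on $F$ in any way.

\begin{thm}[\textbf{Optimality}]\label{T2}
Assume {\rm(K4)}.
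\begin{itemize}
\item[\rm(i)] If the lower bound in \eqref{GHP} holds uniformly, then $F$ satisfies \eqref{F1}. Thus, for $\gamma<2s$, \eqref{GHP} holds uniformly if and only if \eqref{F1} holds.
\item[\rm(ii)] For $\gamma\ge2s$, \eqref{BH} holds uniformly if and only if \eqref{F1} and \eqref{F2} hold.
\item[\rm(iii)] There is a convex $F$ with $F'(0)=0$ such that no bounded solution satisfies $F(u(t))\asymp h(t)\Phi$ for all large $t$, whatever the function $h$ and the constants.
\end{itemize}
\end{thm}

If the waiting time may depend freely on the solution, \eqref{F1} can be dropped. For $\gamma<2s$ the next result has no hypothesis on $F$, and its constants do not depend on $F$.

\begin{thm}[\textbf{GHP II}]\label{T3}
Let $F$ satisfy \eqref{F2} and let $Y=Y_1$. For every bounded solution there is $t_*=t_*(u_0,F)$ such that
$$c\,F\big(cY(Ct)\big)\,\Phi\le F(u(t))\le C\,F\big(CY(ct)\big)\,\Phi\qquad\text{for all }t\ge t_* .$$
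\end{thm}

In the porous medium range the rates and the waiting time are explicit.

\begin{thm}[\textbf{GHP III}]\label{T4}
Let $F$ satisfy \eqref{F1} with $p>1$. There is a constant $\kappa'>0$ such that, with $t_*=\int_{\kappa'M_0}^\infty\dd r/F(r)$, every solution satisfies $M(t)\asymp Y_\infty(t+t_*)$, and the following hold.
\begin{itemize}
\item[\rm(i)] Under \eqref{F2},
\begin{equation}\label{GHPY}
c\,F\big(cY_\infty(t)\big)\,\Phi\le F(u(t))\le C\,F\big(CY_\infty(t)\big)\,\Phi\qquad\text{for all }t\ge t_* .
\end{equation}
\item[\rm(ii)] Under \eqref{F2} or {\rm(L1)}, the upper bound in \eqref{GHPY} holds for all $t>0$. If instead $F(\lambda r)\le A\lambda^qF(r)$ for $\lambda\ge1$, with $\sigma:=\frac{2sq}{\gamma(q-1)}<1$, it holds for all $t>0$ with $\Phi^\sigma$ in place of $\Phi$.
\item[\rm(iii)] Let $a(t)=c\min\{M(t),\,tF(M(t)/4)\}$. For all $t>0$,
$$F(u(t))\ge c\,F(a(t))\,\Phi\quad\text{under {\rm(L1)}},\qquad F(u(t))\ge c\,F\big(a(t)\Phi\big)\quad\text{under {\rm(L2)}}.$$
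\end{itemize}
\end{thm}

\begin{rem}[Sharpness and scope]\leavevmode
\begin{enumerate}
\item \textit{Comparison with \eqref{old}.} Condition \eqref{N1} gives the two growth bounds with $A=1$, $p=m_0$ and $q=m_1$. So if $(\gamma-2s)m_1<\gamma$, then \eqref{GHPY} reads $F(u(t))\asymp F(Y_\infty(t))\Phi$ for $t\ge t_*\asymp M_0/F(M_0)$. The two rates now match, and the resulting local Harnack constants do not grow with $t$. The endpoint $(\gamma-2s)m_1=\gamma$ must be excluded in general, since for powers a logarithmic correction appears there \cite{BFV1}.
\item \textit{The exponent $p_*$.} For the Laplacian, $1/p_*=\frac{N+1}{N-1}$ is the Brezis--Turner exponent \cite{BT}. For powers, a GHP near extinction is known in the larger range $m>\frac{N-2s}{N+2s}$ \cite{DKV,KY}. Theorem \ref{T2} shows that it cannot be uniform when $m\le p_*$.
\item \textit{What is not proved.} For $\gamma<2s$ we do not characterize the non-doubling $F$ that satisfy \eqref{BH}; Theorem \ref{T2}(iii) shows that convexity is not enough. When \eqref{F2} fails, the boundary profiles in Theorem \ref{T4} under (L2) need not match.
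\end{enumerate}
\end{rem}

\subsection{The exact ranges in the form of a table}

The model operators satisfy (K4); see \cite[Section 7]{BFM} for references. Theorems \ref{T1} and \ref{T2} give the following necessary and sufficient ranges.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|c|}\hline
Operator&$\gamma$&Estimate&Lower growth&Upper growth\\\hline
Laplacian, $N\ge3$&$1$&\eqref{GHP}&$p>\frac{N-1}{N+1}$&none\\\hline
RFL&$s$&\eqref{GHP}&$p>\frac{N-s}{N+s}$&none\\\hline
CFL, $s>\frac12$&$2s-1$&\eqref{GHP}&$p>\frac{N-1}{N+2s-1}$&none\\\hline
SFL, $s>\frac12$&$1$&\eqref{GHP}&$p>\frac{N+1-2s}{N+1}$&none\\\hline
SFL, $s\le\frac12$&$1$&\eqref{BH}&$p>\frac{N+1-2s}{N+1}$&$q<\infty$, $(1-2s)q<1$\\\hline
\end{tabular}
\end{center}

\section{Upper Bounds}\label{s3}

\subsection{First set of estimates}

Let $\E(f)=\|\A^{1/2}f\|^2$, with $\E=\infty$ outside the form domain. It is lower semicontinuous in $L^2$, and
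\begin{equation}\label{CS}
\la f,g\ra^2\le\E(f)\,\la\AI g,g\ra .
\end{equation}
The lower bound in \eqref{K2} gives $c_0>0$ with
\begin{equation}\label{hopf}
\AI f\ge c_0\la f,\Phi\ra\Phi\qquad\text{for }f\ge0 .
\end{equation}
The kernel $\K-c_0\Phi\otimes\Phi$ is nonnegative and symmetric, and has $\Phi$ as an eigenfunction. By Schur's test its norm is $\lambda_1^{-1}-c_0\|\Phi\|^2$. Hence, if $f^\perp$ is the component of $f$ orthogonal to $\Phi$,
\begin{equation}\label{gap}
\mathcal Q(f):=\E(f)-\lambda_1\|f\|^2\ge c\|f^\perp\|^2 .
\end{equation}

\begin{lem}[\textbf{Green function estimates}]\label{green}
Let $0\le\rho\le\rho'\le1$ with $\gamma(\rho'-\rho)<2s$, and put $\alpha=\frac{2s-\gamma(\rho'-\rho)}{N+\gamma(\rho+\rho')}\in(0,1)$. For measurable $S\subset\Omega$ let $\nu(S)=\la\one_S,\Phi^{\rho+\rho'}\ra$. Then
$$\AI(\one_S\Phi^\rho)\le C\nu(S)^\alpha\Phi^{\rho'},\qquad\text{and}\qquad\E(f)\ge c\,\nu(S)^{1-\alpha}\quad\text{if }f\ge\Phi^{\rho'}\text{ on }S.$$
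Moreover, if $\bar\rho+2s/\gamma<1$, then $\AI\Phi^\rho\le C\Phi^{\rho+2s/\gamma}$ uniformly for $\rho\in[0,\bar\rho]$.
\end{lem}

\begin{proof}
Let $r=|x-y|$. Since $d(y)\le d(x)+r$, \eqref{K2} gives
$$\K(x,y)\Phi(y)^\rho\le Cr^{2s-N}d(x)^\gamma(d(x)+r)^{\gamma\rho-\gamma}\le Cr^{2s-N-\gamma(\rho'-\rho)}\Phi(x)^{\rho'}.$$
Integrating the middle term over $\mathbb R^N$ proves the last assertion. We also have $\K\le Cr^{2s-N-2\gamma\rho'}\Phi(x)^{\rho'}\Phi(y)^{\rho'}$. Splitting the integral at $r=R$,
$$\AI(\one_S\Phi^\rho)\le C\Phi^{\rho'}\big(R^{2s-\gamma(\rho'-\rho)}+R^{2s-N-2\gamma\rho'}\nu(S)\big).$$
The choice $R^{N+\gamma(\rho+\rho')}=\nu(S)$ gives the first bound. The second follows from \eqref{CS} with $g=\one_S\Phi^\rho$.
\end{proof}

To treat local and nonlocal operators together we use the Yosida approximation. If $\cA$ is admissible, then $R_\eps=(I+\eps\cA)^{-1}$ is sub-Markovian and dominated by $\eps^{-1}\AI$. So it has a symmetric kernel $\eps K_\eps\ge0$, and
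$$\cA_\eps f(x):=\frac{f-R_\eps f}{\eps}(x)=\int(f(x)-f(y))K_\eps(x,y)\dd y+B_\eps(x)f(x),\qquad B_\eps\ge0 .$$
As $\eps\to0$, $\cA_\eps v\to\cA v$ for $v\in\dom\cA$, and $\la\A_\eps f,f\ra\to\E(f)$ for $f\in L^2$. Clearly
\begin{equation}\label{touch}
f\le g\quad\Longrightarrow\quad\cA_\eps f\ge\cA_\eps g\ \text{ on }\{f=g\}.
\end{equation}
Let $\Psi$ be concave and Lipschitz with $\Psi(0)=0$, and let $\Psi'$ be a choice of supergradient. Writing $v_x=v(x)$, we have
\begin{equation}\label{breg}
\cA_\eps\Psi(v)(x)-\Psi'(v_x)\cA_\eps v(x)\ge\int\big[\Psi(v_x)-\Psi(v_y)+\Psi'(v_x)(v_y-v_x)\big]K_\eps(x,y)\dd y,
\end{equation}
and the bracket is nonnegative. In the limit we get Kato's inequality
\begin{equation}\label{kato}
\la\Psi'(v)\cA v,\psi\ra\le\la\Psi(v),\cA\psi\ra\qquad\text{for }v,\psi\in\dom\cA,\ \psi\ge0 .
\end{equation}

\begin{lem}[\textbf{Truncations}]\label{trunc}
Let $0\le v\in\dom\A$, $k\ge0$ and $\delta>0$.
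\begin{itemize}
\item[\rm(i)] If $w=(v-k)_+\wedge\delta$ and $0\le\vartheta<1$, then $\la\A v,w\Phi^\vartheta\ra\ge(1-\vartheta)\,\E(w\Phi^{\vartheta/2})$.
\item[\rm(ii)] If $\psi\in\dom\A$, $\A\psi\ge0$ and $w=(k\psi-v)_+\wedge\delta\psi$, then $-\la\A v,w\ra\ge\E(w)-k\la\A\psi,w\ra$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Write $v=w+v\wedge k+(v-k-\delta)_+$. By Jensen's inequality $\A_\eps\Phi^\vartheta\ge0$. So \eqref{touch} gives $\A_\eps(v\wedge k)\ge0$ on $\{w>0\}$ and $\A_\eps(w\Phi^\vartheta)\ge0$ on $\{v>k+\delta\}$. By symmetry, with $f=w\Phi^{\vartheta/2}$ and $\xi=(\Phi_x/\Phi_y)^{1/2}$,
$$\la\A_\eps v,w\Phi^\vartheta\ra\ge\la\A_\eps w,w\Phi^\vartheta\ra=\eps^{-1}\|f\|^2-\iint f_xf_y\,\xi^\vartheta K_\eps .$$
Since $R_\eps1\le1$ and $R_\eps\Phi\le\Phi$, we have $\iint f_xf_y\xi K_\eps\le\frac12\iint(f_x^2+f_y^2\xi^2)K_\eps\le\eps^{-1}\|f\|^2$. As $\xi^\vartheta\le1-\vartheta+\vartheta\xi$, the right-hand side above is at least $(1-\vartheta)\la\A_\eps f,f\ra$. Let $\eps\to0$.

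(ii) Write $k\psi-v=w+((k-\delta)\psi-v)_+-(v-k\psi)_+$. By \eqref{touch}, $\A_\eps w\ge\delta\A_\eps\psi\ge0$ where the second term is nonzero, and $\A_\eps w\le0$ where the third is nonzero. Hence $\la\A_\eps(k\psi-v),w\ra\ge\la\A_\eps w,w\ra$. Let $\eps\to0$.
\end{proof}

\begin{lem}[\textbf{Entropy inequalities}]\label{entropy}
Let $J(x,r)$ be convex in $r$, with $J(\cdot,0)$ bounded and with a bounded subgradient $J'$. Suppose $\la J'(\cdot,w),\A F(w)\ra\ge D(w)$ for all bounded $w\ge0$ with $F(w)\in\dom\A$. Suppose also that $D$ is bounded below, and lower semicontinuous along uniformly bounded sequences converging in $L^1$. Then every bounded solution satisfies
$$\int J(x,u(t'))\dd x+\int_t^{t'}D(u(\tau))\dd\tau\le\int J(x,u(t))\dd x\qquad\text{for }t<t'.$$
\end{lem}

\begin{proof}
Start the scheme \eqref{scheme} from $u(t)$. By convexity, $\int J(x,u_{j+1})+hD(u_{j+1})\le\int J(x,u_j)$. Sum in $j$ and apply Fatou's lemma.
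\end{proof}

We shall use De Giorgi's iteration in the following form, for $X_n\ge0$ and $\alpha\in(0,1)$:
\begin{equation}\label{DG}
X_{n+1}^{1-\alpha}\le B4^nX_n\ \text{ for all }n,\quad BX_0^\alpha\le4^{1-1/\alpha}\quad\Longrightarrow\quad X_n\le4^{-n/\alpha}X_0\to0 .
\end{equation}

\subsection{Upper boundary behaviour}

Let $u_0\le L$, and let $U\ge u$ be the solution with constant datum $L$. It is nonincreasing in time, so \eqref{dual} gives
\begin{equation}\label{FUB}
F(U(t+h))\le h^{-1}\AI U(t),\qquad\text{and in particular}\qquad F(u(t))\le\frac Lt\,\AI1\le\frac{CL}t .
\end{equation}

\begin{prop}\label{upper}
Let $u_0\le L$, $\delta>0$ and $t\ge\delta L/F(L)$. Under \eqref{F2}, $F(u(t))\le C_\delta F(L)\Phi$. If \eqref{Fb} holds with $b<1-2s/\gamma$, then $F(u(t))\le C_\delta F(L)\Phi^\sigma$ with $\sigma=\frac{2s}{\gamma(1-b)}$.
\end{prop}

\begin{proof}
We always have $F(U)\le F(L)$. Suppose $F(U(\tau))\le B_jF(L)\Phi^{\rho_j}$, which holds at $\tau=0$ with $B_0=1$ and $\rho_0=0$. Then $U(\tau)\le ALB_j^b\Phi^{b\rho_j}$ by \eqref{Fb}. Fix $n$ and apply \eqref{FUB} with $h=2^{j-n}\delta L/F(L)$, for $0\le j<n$. If $\AI\Phi^{b\rho_j}\le C\Phi^{\rho_{j+1}}$, we obtain the bound with index $j+1$ at time $\tau+h$, where $B_{j+1}=C_\delta2^{n-j}B_j^b$. The total time used is less than $\delta L/F(L)$.

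If $b>1-2s/\gamma$, choose $n$ with $1/n+1-b<2s/\gamma$, and $\rho_j=j/n$. Lemma \ref{green} applies at each step, and $\rho_n=1$.

If $b<1-2s/\gamma$, take $\rho_{j+1}=b\rho_j+2s/\gamma$, which increases to $\sigma<1$, and use the last part of Lemma \ref{green}. Then $\log B_n\le\sum_{i\ge0}b^i\log(C_\delta2^{i+1})$, and we let $n\to\infty$.
\end{proof}

\subsection{Smoothing effects}

Smoothing for general nonlinearities has a long history; see \cite{BB,BV2}. We need a weighted version whose constant does not depend on $F$.

\begin{prop}\label{smooth}
Let $0<\alpha<\frac{2s}{N+\gamma}$. If $u_0\le L$, then $F(\|u(t)\|_\infty)\le C_\alpha L^{1-\alpha}M_0^\alpha/t$.
\end{prop}

\begin{proof}
Choose $\vartheta\in(0,1)$ with $\alpha=\vartheta\alpha'$, where $\alpha'=\frac{2s}{N+\gamma\vartheta}$. For $k>0$ let $k_n=(1-2^{-n})k$, $\delta_n=k_{n+1}-k_n$, $t_n=(1-2^{-n})t$, and
$$P_n(\tau)=\frac1{\delta_n}\int_{k_n}^{k_{n+1}}\big\la(u(\tau)-\beta(\lambda))_+,\Phi^\vartheta\big\ra\dd\lambda .$$
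The derivative in $u$ of the corresponding integrand $J$ is $\delta_n^{-1}w\Phi^\vartheta$, with $w=(F(u)-k_n)_+\wedge\delta_n$. Apply Lemmas \ref{entropy} and \ref{trunc}(i), and then Lemma \ref{green} with $\rho=\rho'=\vartheta/2$. We find that each $P_n$ is nonincreasing and
$$P_n(t_n)\ge c\,\delta_n\int_{t_n}^{t_{n+1}}\nu\big(\{F(u(\tau))>k_{n+1}\}\big)^{1-\alpha'}\dd\tau\ge c\,4^{-n}kt\,\big(P_{n+1}(t_{n+1})/L\big)^{1-\alpha'}.$$
Put $X_n=P_n(t_n)/L$. Then $X_0\le\int(u_0\Phi/L)^\vartheta\le C(M_0/L)^\vartheta$. By \eqref{DG}, $X_n\to0$ if $k=CL(M_0/L)^\alpha/t$ with $C$ large. Hence $u(t)\le\beta(k)$.
\end{proof}

\section{Weighted $L^1$ Estimates}\label{s4}

The lower bound in the next lemma comes from a comparison of potentials, a technique that goes back to Pierre \cite{P}.

\begin{lem}\label{ode}
There are $c\in(0,1)$ and $C_0\ge1$, independent of $F$, such that
$$c\,Y_{cM_0}(C_0t)\le M(t)\le\|u(t)\|_\infty,\qquad\text{and}\qquad\|u(t)\|_\infty\le2Y_L(t/C_0)\quad\text{if }u_0\le L .$$
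\end{lem}

\begin{proof}
By approximation we may assume that $u_0$ is bounded and $L<\infty$. Let $0<y<L$. By \eqref{FUB}, a bound $u\le2^{j+1}y$ improves to $u\le2^jy$ within a time
$$C\,\frac{2^{j+1}y}{F(2^jy)}\le4C\int_{2^{j-1}y}^{2^jy}\frac{\dd r}{F(r)}.$$
Summing over $j\ge1$ with $2^jy<L$, we get $u(t)\le2y$ for $t\ge4C\int_y^L\dd r/F$. This is the upper bound.

For the lower bound let $S=\{\Phi\ge1/2\}$ and $\zeta=\AI\one_S$. Then $\zeta\le2\Phi/\lambda_1$, and $\zeta\ge\one_S/C_0$ for large $C_0$ by \eqref{hopf}. Also $\AI u_0\ge y_0\zeta$ with $y_0=cM_0$. Define $y_{j+1}+C_0hF(y_{j+1})=y_j$, and let $u_j$ be given by \eqref{scheme}. Assume $\AI u_j\ge y_j\zeta$ and put $f=y_{j+1}\zeta-\AI u_{j+1}$. Then
$$hF(u_{j+1})=\AI(u_j-u_{j+1})\ge(y_j-y_{j+1})\zeta+f\ge hF(y_{j+1})\one_S+f .$$
Hence $\A f=y_{j+1}\one_S-u_{j+1}\le0$ on $\{f>0\}$. By \eqref{kato}, $\lambda_1\la f_+,\Phi\ra\le\la\one_{\{f>0\}}\A f,\Phi\ra\le0$, so $f\le0$. By induction and passage to the limit, $\AI u(t)\ge Y_{y_0}(C_0t)\zeta$. Now integrate against $\Phi$.
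\end{proof}

\begin{prop}[\textbf{No concentration}]\label{noconc}
Under \eqref{F1} there are $\kappa_1\in(0,1)$ and $C_1\ge1$ such that $\|u(t)\|_\infty\le C_1M(t)$ whenever $M(t)\le\kappa_1M_0$.
\end{prop}

\begin{proof}
By Lemma \ref{ode}, $M(t)\ge c(cM_0-C_0tF(M_0))$. So there is $c_2\in(0,1)$ such that $M(\tau)\ge c_2M_0$ at the time $\tau=c_2M_0/F(M_0)$.

Fix $\alpha\in(0,\frac{2s}{N+\gamma})$ with $p>1-\alpha$, and let $L_j=2^jBM_0$ with $B\ge1$. Consider a bounded solution with initial mass at most $M_0$. By Proposition \ref{smooth}, a bound $u\le L_{j+1}$ improves to $u\le L_j$ within a time
$$C\,\frac{L_{j+1}^{1-\alpha}M_0^\alpha}{F(L_j)}\le C(2^jB)^{1-\alpha-p}\frac{M_0}{F(M_0)} .$$
For a large constant $B$, the sum over $j\ge0$ is at most $\tau$. Applying this to the data $u_0\wedge n$ gives $\|u(\tau)\|_\infty\le BM_0$. Thus $M(t)<c_2M_0$ implies $t>\tau$ and $\|u(t)\|_\infty\le BM_0$.

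Let $\kappa_1=c_2/2$. If $0<M(t)\le\kappa_1M_0$, restart the solution at a time $t_0$ with $M(t_0)=M(t)/\kappa_1$. The claim follows with $C_1=B/\kappa_1$.
\end{proof}

\section{Lower Bounds}\label{s5}

In Subsections \ref{s51} and \ref{s52} all solutions are bounded. We measure the size of $u$ at level $a>0$ by
$$\omega(a,t)=a^{-1}\la u(t)\wedge a,\Phi\ra .$$
This is nonincreasing in $a$ and continuous in $t$, and $\mu(u(t)>a)\le\omega(a,t)\le1$. For measurable $H\subset\Omega$ put
$$\Cp(H)=\inf\{\E(f):\ f=\Phi\text{ a.e. on }H\}.$$
By \eqref{CS} with $g=\one_H$,
\begin{equation}\label{mucap}
\mu(H)^2\le C\Cp(H).
\end{equation}

\subsection{Expansion of positivity in capacity}\label{s51}

Given $\Lambda>1$ and $a_0>0$, define levels $a_i=\beta(\Lambda^{-i}F(a_0))$ and put $k=F(a_2)$. Let $\Psi$ be the concave function with $\Psi(0)=0$ and
$$\Psi'(v)=2\ \text{ for }v\le k,\qquad\Psi'(v)=k/v\ \text{ for }k<v<\Lambda^2k,\qquad\Psi'(v)=0\ \text{ for }v\ge\Lambda^2k .$$
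The entropy attached to $(a_0,a_1,a_2)$ is
$$I(t)=\frac{\la\eta(u(t)),\Phi\ra}{\eta(a_0)},\qquad\text{where }\eta(r)=\int_0^r\Psi'(F(\varrho))\dd\varrho .$$

\begin{lem}\label{log}
With $\delta'=\frac{a_2}{2a_0}$ and $\delta=\frac{1-a_1/a_0}{2\Lambda^2}$,
\begin{equation}\label{I}
\delta'\omega(a_2,t)+(1-\delta')\omega(a_0,t)\le I(t)\le(1-\delta)\omega(a_2,t)+\delta\mu(u(t)>a_1).
\end{equation}
In particular $\omega(a_0,t)\le I(t)\le\omega(a_2,t)$. Moreover, for $\theta,\eps\in(0,1)$ there is $\Lambda=\Lambda(\theta,\eps)$, independent of $F$, with the following property. If $\mu(u>a_1)\ge\theta/2$ and $\Cp(u\le a_2)\ge\eps$ at all times in $(t,t')$, then
\begin{equation}\label{growth}
I(t')\ge I(t)+(t'-t)F(a_2)/a_0 .
\end{equation}
\end{lem}

\begin{proof}
We have $\eta(a_0)\le2a_0$. The function $\eta(r)-r\wedge a_2$ is concave, vanishes at $0$ and is constant for $r\ge a_0$. This gives the first inequality in \eqref{I} with $a_2/\eta(a_0)\ge\delta'$ in place of $\delta'$, which is stronger. Next,
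$$\eta(r)\le\eta(a_1)\frac{r\wedge a_2}{a_2}+(\eta(a_0)-\eta(a_1))\one_{\{r>a_1\}},\qquad\eta(a_0)-\eta(a_1)\ge\frac{a_0-a_1}{\Lambda^2}.$$
Since $\mu(u>a_1)\le\omega(a_2,t)$, this gives the second inequality.

For \eqref{growth}, let $0\le v\in\dom\A$ and let $\hat v$ be $v$ truncated to $[k,\Lambda^2k]$. Put $g=\big(1-\log(\hat v/k)/\log\Lambda\big)_+$. The function $\Psi'(v)-k/\hat v$ is nonincreasing in $v$, so
$$(\Psi'(v_x)-\Psi'(v_y))(v_y-v_x)\ge k\frac{(\hat v_x-\hat v_y)^2}{\hat v_x\hat v_y}\ge k\log^2\frac{\hat v_x}{\hat v_y}\ge k\log^2\!\Lambda\,(g_x-g_y)^2 .$$
Multiply \eqref{breg} by $\Phi_x$ and integrate. On the right-hand side use $\Phi_x\ge\Phi_x\Phi_y$ and symmetrize. For the Yosida approximation with parameter $h$ we have
$$\frac12\iint(g_x-g_y)^2\Phi_x\Phi_yK_h=\la\A_h(g\Phi),g\Phi\ra-\la\A_h\Phi,g^2\Phi\ra\longrightarrow\mathcal Q(g\Phi)\qquad\text{as }h\to0 .$$
Since $0\le\Psi\le2k(1+\log\Lambda)$, we obtain
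\begin{equation}\label{logdiss}
-\la\Psi'(v)\A v,\Phi\ra\ge k\big[\log^2\!\Lambda\;\mathcal Q(g\Phi)-2\lambda_1(1+\log\Lambda)\big].
\end{equation}
So Lemma \ref{entropy} applies to $J=-\eta(r)\Phi(x)$, with $D$ equal to the right-hand side.

Now take $v=F(u(\tau))$ with $\tau\in(t,t')$, and write $g\Phi=\bar g\Phi+f^\perp$ with $\bar g\in\mathbb R$. On $S=\{u>a_1\}$ we have $g=0$, so $|\bar g|\,\|\one_S\Phi\|\le\|f^\perp\|$. Also $\|\one_S\Phi\|\ge c\mu(S)\ge c\theta$. By \eqref{gap}, $\E(g\Phi)\le C\theta^{-2}\mathcal Q(g\Phi)$. On $\{u\le a_2\}$ we have $g=1$, so $\E(g\Phi)\ge\eps$. Thus $\mathcal Q(g\Phi)\ge c\theta^2\eps$, and for large $\Lambda$ the bracket in \eqref{logdiss} is at least $2$. Dividing by $\eta(a_0)\le2a_0$ gives \eqref{growth}.
\end{proof}

\begin{lem}[\textbf{Expansion}]\label{spread}
Let $\theta,\eps\in(0,1)$ and $a>0$. There is $a_*\in(0,a)$, depending on $\theta,\eps,a,F$, with the following property. If $\omega(a,0)\ge\omega_0$ with $\omega_0\in[\theta,1)$, then
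$$\Cp(u(t)\le a_*)<\eps\qquad\text{for some }t\le T:=2(1-\omega_0)\,a/F(a_*).$$
Under \eqref{F1} one can take $a_*=c_{\theta,\eps}\,a$.
\end{lem}

\begin{proof}
\textbf{Step 1: The levels.} Take $\Lambda=\Lambda(\theta,\eps)$, $a_0=a$, and $\delta_i=(1-a_{i+1}/a_i)/(2\Lambda^2)$. Since $a_i\to0$, the series $\sum\delta_i$ diverges. Let $n$ be the least integer with $\sum_{i<n}\delta_i>4/\theta$, and put $a_*=a_{n+1}$.

Under \eqref{F1}, $a_{i+1}/a_i\ge\chi:=(A\Lambda)^{-1/p}$, so $\log(a_i/a_{i+1})\le2\Lambda^2\delta_i/\chi$. As $\sum_{i\le n}\delta_i\le4/\theta+1$, we get $a_*\ge c_{\theta,\eps}a$. The conclusion of the lemma remains true when $a_*$ is decreased.

\textbf{Step 2: Each lowering of the level increases $\omega$.} Suppose that $\Cp(u\le a_*)\ge\eps$ on all of $[0,T]$. Let $\mathcal I$ be the set of even or the set of odd indices in $[0,n)$, chosen so that $\sum_{\mathcal I}\delta_i>2/\theta$. We construct times $t_i\in[0,T]$ with
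\begin{equation}\label{ind}
\omega(a_i,t_i)\ge\omega_0+t_i\frac{F(a_*)}a+\frac\theta2\sum_{j\in\mathcal I,\ j<i}\delta_j .
\end{equation}
For the first index in $\mathcal I$ take $t_i=0$. Given $t_i$ with $i\in\mathcal I$, let $I$ be the entropy attached to $(a_i,a_{i+1},a_{i+2})$. The function $t\mapsto\mu(u(t)>a_{i+1})$ is lower semicontinuous. Let $t_{i+2}$ be the first time in $[t_i,T]$ at which it is at most $\theta/2$, or $T$ if there is none. Since $a_{i+2}\ge a_*$, Lemma \ref{log} gives
$$I(t_{i+2})\ge\omega(a_i,t_i)+(t_{i+2}-t_i)F(a_*)/a .$$
As $I\le1<\omega_0+TF(a_*)/a$, it follows that $t_{i+2}<T$. So \eqref{I} gives, for $\omega'=\omega(a_{i+2},t_{i+2})$,
$$\theta\le I(t_{i+2})\le(1-\delta_i)\omega'+\delta_i\theta/2 .$$
Hence $\omega'\ge\theta$, and then $\omega'\ge I(t_{i+2})+\delta_i\theta/2$. This is \eqref{ind} for $i+2$. After the last index of $\mathcal I$, \eqref{ind} gives $\omega>1$, a contradiction.
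\end{proof}

The next lemma keeps the small set small at all later times. Arguing on the times at which a logarithmic functional must increase is an idea of Chen and DiBenedetto \cite{CD}.

\begin{lem}[\textbf{Persistence}]\label{persist}
Assume \eqref{F1}. Suppose that $\mu(u>a)\ge\theta$ at all times in $[t_1,t_2]$, and that $\omega(a,t_1)\ge1-\eps$. Then $\omega(c_{\theta,\eps}a,t)\ge1-2\eps$ for all $t\in[t_1,t_2]$.
\end{lem}

\begin{proof}
By \eqref{mucap} there is $\eps'$ such that $\mu(H)>\eps$ implies $\Cp(H)\ge\eps'$. Take $\Lambda=\Lambda(\theta,\eps')$ and any $a_0\le a$. Let $\underline\omega(r)=\min_{[t_1,t_2]}\omega(r,\cdot)$ and
$$I_*=\delta'(1-\eps)+(1-\delta')\underline\omega(a_0).$$
By \eqref{I}, $I(t_1)\ge I_*$. Also by \eqref{I}, $I(t)<I_*$ forces $\omega(a_2,t)<1-\eps$, and hence $\mu(u(t)\le a_2)>\eps$. So by \eqref{growth} the continuous function $I$ increases on every interval where $I<I_*$. Therefore $I\ge I_*$ throughout, and $\underline\omega(a_2)\ge I_*$. That is,
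$$1-\eps-\underline\omega(a_2)\le(1-\delta')\big(1-\eps-\underline\omega(a_0)\big).$$
By \eqref{F1}, $2\delta'=a_2/a_0\ge(A\Lambda^2)^{-1/p}$. Start from $a_0=a$ and iterate a number of times depending only on $\eps$ and on this bound.
\end{proof}

\subsection{Filling a hole of small capacity}\label{s52}

Put $T(a)=a/(16\lambda_1F(a/4))$.

\begin{prop}\label{fill}
Assume \eqref{F2}. There is a constant $\eps_0\in(0,1)$ such that, if $\Cp(u_0\le a)\le\eps_0$, then
$$F(u(t))\ge c\,F(a/16)\,\Phi\quad\text{and}\quad M(t)\ge a/8\qquad\text{for }T(a)/2\le t\le T(a).$$
\end{prop}

\begin{proof}
Write $H=\{u_0\le a\}$ and $T=T(a)$. The constants below do not depend on $\eps_0$, which we take small.

\textbf{Step 1: Absorption on the hole.} Let $V_n=n\one_H$ and $\psi_n=\lambda_1(\A+V_n)^{-1}\Phi$. Then $e_n:=\Phi-\psi_n=\AI(V_n\psi_n)$ and $0\le\psi_{n+1}\le\psi_n\le\Phi$. If $f=\Phi$ on $H$, then by \eqref{CS}
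$$\la V_n\psi_n,\Phi\ra^2=\la V_n\psi_n,f\ra^2\le\E(f)\la V_n\psi_n,e_n\ra\le\E(f)\la V_n\psi_n,\Phi\ra .$$
Thus $\lambda_1\la e_n,\Phi\ra=\la V_n\psi_n,\Phi\ra\le\eps_0$. The limits $\psi_\infty=\lim\psi_n$ and $e=\Phi-\psi_\infty\le\Phi$ therefore satisfy
\begin{equation}\label{esmall}
\psi_\infty=0\ \text{ on }H,\qquad\la e,1\ra\le C\|e\|\le C\sqrt{\eps_0}.
\end{equation}
In particular $\la\psi_\infty,1\ra>3/4$. Choose $L$ so large that $\la\one_{\{L\psi_\infty\ge F(a)\}},\psi_\infty\ra\ge3/4$. Let $z_n$ solve
$$\partial_tz_n+(\A+V_n)F(z_n)=0,\qquad z_n(0)=a\wedge\beta(L\psi_n).$$
By Subsection \ref{s23}, $z_n$ is nonincreasing in $t$ and in $n$. Let $z=\lim z_n$. Each $z_n$ lies below the solution of \eqref{eq} with datum $z_n(0)$, and $z_n(0)\to z(0)\le u_0$ in $L^1$. Hence $z\le u$. Define
$$r(t)=\inf\{\varrho\ge0:\ \mu(z(t)>\varrho)\le1/4\}.$$
Then $r$ is nonincreasing, $r(0)=a$, and $\mu(z(t)>r(t))\le1/4\le\mu(z(t)\ge r(t))$.

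\textbf{Step 2: The level $r(t)$ decays slowly.} Apply \eqref{kato} in the scheme for $z_n$, with $\Psi(v)=v\wedge F(\varrho)$, $\cA=\A+V_n$ and $\psi=\psi_n$. Since $\cA\psi_n=\lambda_1\Phi$, we get in the limit
\begin{equation}\label{level}
\la z(t')\wedge\varrho,\psi_\infty\ra\ge\la z(t)\wedge\varrho,\psi_\infty\ra-\lambda_1F(\varrho)(t'-t)\qquad\text{for }t<t',\ \varrho\ge0 .
\end{equation}
With $\varrho=a/4$ this gives $\la z(T)\wedge\frac a4,\psi_\infty\ra\ge a/8$. The left-hand side is at most $M(T)$, and also at most $r(T)+a/16$. So $M(T)\ge a/8$ and $r(T)\ge a/16$.

Next use \eqref{level} with $\varrho=r(t)$, and at time $t'$ lower the level to $r(t')$. The lowering costs at most $(r(t)-r(t'))/4$. Summing over finer and finer partitions of $[0,t]$,
$$r(t)\ge\la z(t)\wedge r(t),\psi_\infty\ra\ge\frac{3a}4-\frac a4-\lambda_1\int_0^tF(r(\tau))\dd\tau .$$
If $r(T/2)<a/4$, this gives $\lambda_1\int_0^{T/2}F(r)\ge a/4$. Otherwise $F(r)\ge F(a/4)$ on $[0,T/2]$. In both cases
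\begin{equation}\label{clock}
\lambda_1\int_0^{T/2}F(r(\tau))\dd\tau\ge a/32 .
\end{equation}

\textbf{Step 3: A lower bound on a fixed set.} Let $Z\in\dom\A$ satisfy $(\A+V_n)Z\ge0$. For $k>0$ put $W=Z\wedge k\psi_n$. Applying \eqref{kato} to $Z-k\psi_n$ with $\Psi(v)=v\wedge0$, we get for $0\le\zeta\in\dom\A$
$$\la W,\A\zeta\ra\ge-\la V_nW,\zeta\ra\ge-k\la V_n\psi_n,\zeta\ra=-k\la e_n,\A\zeta\ra .$$
By \eqref{hopf} we may take $\zeta=\AI f-c_0\la f,\Phi\ra\Phi$ for any bounded $f\ge0$. This yields
$$Z+ke_n\ge c_0\lambda_1\la Z\wedge k\psi_n,\Phi\ra\,\Phi .$$
By \eqref{dual} and monotonicity, this applies to $Z=h^{-1}\int_t^{t+h}F(z_n)$. Take $k=F(r(t))$ with $t\le T$, and let $h\to0$ and then $n\to\infty$. With $S=\{z(t)\ge r(t)\}$ we obtain
$$F(z(t))\ge F(r(t))\big(c_0\lambda_1\la\one_S\psi_\infty,\Phi\ra\Phi-e\big).$$
Here $\la\one_S\psi_\infty,\Phi\ra\ge\|\one_S\Phi\|^2-\eps_0/\lambda_1\ge c$, because $\mu(S)\ge1/4$. So the last factor is at least $2c_1\Phi-e$ for a constant $c_1\in(0,1)$. Let $E=\{e\le c_1\Phi\}$, which does not depend on $t$. Using \eqref{esmall},
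\begin{equation}\label{fixed}
F(u(t))\ge c_1F(r(t))\,\Phi\quad\text{on }E\text{ for }t\le T,\qquad\mu(\Omega\setminus E)\le C\sqrt{\eps_0}.
\end{equation}

\textbf{Step 4: Filling the complement.} Let $\psi=\lambda_1\AI(\one_E\Phi)$. Then $c\Phi\le\psi\le\Phi$, and $\A\psi\ge0$ vanishes outside $E$. By Step 2 there is a nonincreasing step function $k(t)$ on $[0,T]$ with
$$c_1F(a/16)\le k(t)\le c_1F(r(t)),\qquad\int_0^{T/2}k\dd t\ge ca .$$
Put $\xi_n=\frac12+2^{-n-1}$ and
$$P_n(t)=2^{n+2}\int_{\xi_{n+1}}^{\xi_n}\big\la(\beta(\xi k(t)\psi)-u(t))_+,\psi\big\ra\dd\xi .$$
On an interval where $k$ is constant, the derivative in $u$ of the corresponding integrand $J$ is $-w/\delta$, where
$$\delta=2^{-n-2}k,\qquad w=(\xi_nk\psi-F(u))_+\wedge\delta\psi .$$
By Lemma \ref{trunc}(ii), Lemma \ref{entropy} applies with $D=\delta^{-1}(\E(w)-\xi_nk\la\A\psi,w\ra)$. Along the solution $w=0$ on $E$ by \eqref{fixed}, so $\la\A\psi,w\ra=0$. At the jumps of $k$, $P_n$ can only decrease. Hence $P_n$ is nonincreasing on $[0,T]$.

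On $S_n(t)=\{F(u(t))<\xi_{n+1}k(t)\psi\}$ we have $w\ge c\delta\Phi$. Lemma \ref{green} with $\rho=b$, $\rho'=1$ gives $\E(w)\ge c\delta^2\nu(S_n)^{1-\alpha}$. On the other hand, \eqref{Fb} gives $\beta(k\psi)\le Aa\Phi^b$, so $P_{n+1}\le Aa\,\nu(S_n)$. Choose $0=t_0<t_1<\dots<T/2$ with $\int_{t_n}^{t_{n+1}}k=2^{-n-1}\int_0^{T/2}k$. Then
$$P_n(t_n)\ge c\,2^{-n}\int_{t_n}^{t_{n+1}}k(t)\,\nu(S_n(t))^{1-\alpha}\dd t\ge c\,4^{-n}a\,\big(P_{n+1}(t_{n+1})/a\big)^{1-\alpha}.$$
Let $X_n=P_n(t_n)/a$. By \eqref{fixed}, $X_0\le\mu(\Omega\setminus E)\le C\sqrt{\eps_0}$. For small $\eps_0$, \eqref{DG} gives $X_n\to0$. Thus $F(u(t))\ge\frac12k(t)\psi\ge cF(a/16)\Phi$ on $[T/2,T]$.
\end{proof}

\begin{cor}\label{meas}
Assume \eqref{F1} and \eqref{F2}. There are constants $\eps_1,c_3\in(0,1)$ such that, if $\omega(a,\tau)\ge1-2\eps_1$, then at the time $t=\tau+T(c_3a)$
$$F(u(t))\ge c\,F(c_3a/16)\,\Phi\qquad\text{and}\qquad M(t)\ge c_3a/8 .$$
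\end{cor}

\begin{proof}
Let $c_3$ be the constant of Lemma \ref{spread} for $\theta=1/2$ and $\eps=\eps_0$. Put $\eps_1=\frac14\wedge\frac{c_3}{128\lambda_1}$. That lemma gives $\Cp(u(\tau+\tau')\le c_3a)<\eps_0$ for some $\tau'\le4\eps_1a/F(c_3a)\le T(c_3a)/2$. Apply Proposition \ref{fill} from the time $\tau+\tau'$.
\end{proof}

\subsection{Lower bounds after the waiting time}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\theta=1/(2C_1)$, with $C_1$ from Proposition \ref{noconc}. By \eqref{mucap}, choose $\eps$ so that $\Cp(H)<\eps$ implies $\mu(H)\le\eps_1$. Let $2c_4$ be the constant $c_{\theta,\eps}$ of Lemma \ref{spread}. Put $\kappa_2=c_3c_4/16$ and $\kappa=\kappa_1\kappa_2$.

The case $M(t)=0$ is trivial, so let $0<M(t)\le\kappa M_0$. Choose $t_0<t$ with $M(t_0)=M(t)/\kappa_2$. For $\tau\in[t_0,t]$, Proposition \ref{noconc} gives
\begin{equation}\label{bulk}
\|u(\tau)\|_\infty\le C_1M(\tau),\qquad\text{and hence}\qquad\mu\big(u(\tau)>M(\tau)/2\big)\ge\theta .
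\end{equation}

\textbf{Step 1: Upper bound.} Let $L=C_1M(t_0)$. By \eqref{dual},
$$M(t_0)/2\le M(t_0)-M(t)\le\lambda_1F(L)(t-t_0).$$
So $t-t_0\ge cL/F(L)$, and Proposition \ref{upper} gives the upper bound.

\textbf{Step 2: Positivity in measure.} Apply Lemma \ref{spread} from time $t_0$, with $a=M(t_0)/2$ and $\omega_0=\theta$. We get $t_1\ge t_0$ with $\omega(\bar a,t_1)\ge1-\eps_1$, where $\bar a=c_4M(t_0)$. By Corollary \ref{meas}, $M(t_1+T(c_3\bar a))\ge c_3\bar a/8=2M(t)$. Therefore
\begin{equation}\label{room}
T(c_3\bar a)<t-t_1 .
\end{equation}
By \eqref{bulk}, Lemma \ref{persist} applies on $[t_1,t]$ with $a=M(t)/2\le\bar a$. It gives a level $\underline a=cM(t)\le\bar a$ with $\omega(\underline a,\tau)\ge1-2\eps_1$ for all $\tau\in[t_1,t]$.

\textbf{Step 3: Reaching the time $t$ exactly.} If $T(c_3\underline a)\le t-t_1$, apply Corollary \ref{meas} with the level $\underline a$ at the time $\tau=t-T(c_3\underline a)$. Otherwise, by \eqref{room} and continuity, there is $a\in[\underline a,\bar a]$ with $T(c_3a)=t-t_1$. Since $\omega(a,t_1)\ge\omega(\bar a,t_1)$, we can apply Corollary \ref{meas} with this level at $\tau=t_1$. In both cases $F(u(t))\ge cF(c_3\underline a/16)\Phi$, which is the lower bound.
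\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The functions $Y_L$ are time translates of $Y$. Let $C_2=2C_0$. By Lemma \ref{ode}, every nontrivial bounded solution $z$, started at any time, satisfies for large $t$
\begin{equation}\label{large}
c_5Y(C_2t)\le\la z(t),\Phi\ra\le\|z(t)\|_\infty\le2Y(t/C_2),
\end{equation}
with a constant $c_5\in(0,1)$. If $Y$ vanishes in finite time, so does $u$, and there is nothing to prove. (For the Laplacian this extinction criterion is in \cite{DD}.) Assume then that $Y>0$, and let $t$ be large.

For the upper bound let $y=Y(t/C_2)$, and choose $t'<t$ with $Y(t'/C_2)=2y$. Then $t'$ is also large, $u(t')\le4y$ and $t-t'\ge y/F(4y)$. Proposition \ref{upper} gives $F(u(t))\le CF(4y)\Phi$.

For the lower bound, Lemma \ref{spread} and Proposition \ref{fill} give $t_0$ and $k>0$ with $F(u(t_0))\ge k\Phi$. Neither needs \eqref{F1}. Let $z\le u$ be the solution with $z(t_0)=\beta(k\Phi)$. It is nonincreasing in time. Now let $y=Y(C_2t)$, and choose $t'>t$ with $Y(t'/C_2)=c_5y/4$. By \eqref{dual}, \eqref{hopf} and \eqref{large},
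$$t'F(z(t))\ge\AI\big(z(t)-z(t')\big)\ge c\,y\,\Phi .$$
The equation for $Y$ gives $y\ge C_2t\,F(Y(2C_2t))$. Hence
$$\frac{t'}{C_2}=C_2t+\int_{c_5y/4}^y\frac{\dd r}{F(r)}\le\frac{2y}{F\big(c_5Y(2C_2t)/4\big)} .$$
The last two inequalities give the lower bound.
\end{proof}

\subsection{Explicit rates and positivity for all times}

Let $\phi=1$ under (L1) and $\phi=\Phi$ under (L2). For a small constant $c_6>0$ put
$$\cA f=\A f+c_6\la f,\phi\ra\phi .$$
Its quadratic form has the same domain as that of $\A$, jump kernel $K-c_6\phi\otimes\phi\ge0$, and a nonnegative zero order term. So $\cA$ is sub-Markovian. Since $\cA^{-1}f=\AI f-c_6\la\cA^{-1}f,\phi\ra\AI\phi$, it is admissible. Under (L1) we have $\cA\Phi\ge c_6$ and $\cA\AI1\le C$, so
\begin{equation}\label{L1up}
\AI1\le C\Phi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\Theta(y)=\int_y^\infty\dd r/F$. By \eqref{F1}, $\Theta(\lambda y)\le A\lambda^{1-p}\Theta(y)$ for $\lambda\ge1$. Hence $Y_\infty(t/\lambda)\le(A\lambda)^{1/(p-1)}Y_\infty(t)$. Since $Y_L(t)=Y_\infty(t+\Theta(L))$, Lemma \ref{ode} gives, for small $\kappa'$,
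$$cY_\infty(t+t_*)\le M(t)\le\|u(t)\|_\infty\le C_3Y_\infty(t),$$
where $C_3$ does not depend on $\kappa'$. Together with $M(t)\le M_0=Y_\infty(t_*)/\kappa'$, this gives $M(t)\asymp Y_\infty(t+t_*)$.

(i) Take also $\kappa'\le\kappa/C_3$. Then $M(t)\le\kappa M_0$ for $t\ge t_*$, and Theorem \ref{T1} applies.

(ii) We have $u(t/2)\le L:=CY_\infty(t)$ with $C\ge2$. Also $t\ge\int_{L/2}^L\dd r/F\ge L/(2F(L))$. Now apply Proposition \ref{upper} from time $t/2$. Under (L1) use instead \eqref{FUB} and \eqref{L1up}.

(iii) Fix $t$ and let $\varrho=M(t)/4$.

\textbf{Step 1: The nonlocal term is a source.} Consider the scheme $u_j$ for the datum $u_0\wedge n$. For large $n$ and small $h$ we have $\la u_j,\Phi\ra\ge2\varrho$ whenever $jh\le t$. By \eqref{F1}, $F(r)\ge A^{-1}F(\varrho)(r-\varrho)/\varrho$ for all $r\ge0$. Hence $\la F(u_j),\phi\ra\ge F(\varrho)/A$, and
\begin{equation}\label{source}
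u_{j}+h\cA F(u_{j})\ge u_{j-1}+hg\phi,\qquad g:=c_6F(\varrho)/A .
\end{equation}

\textbf{Step 2: A profile.} Let $a=\varrho\wedge(gt/2)$. Under (L1) put $\psi_0=F(a)\Phi$. Under (L2) put $\psi_0=\widetilde F(a\Phi)$, where
$$\widetilde F(r)=A^{-1}\int_0^r\sup_{0<y\le\xi}\frac{F(y)}y\dd\xi .$$
This function is convex, with $F(r/2)/A\le\widetilde F(r)\le r\widetilde F'(r)\le F(r)$. Using \eqref{breg} under (L2), we have in both cases
$$\beta(\psi_0)\le tg\phi/2,\qquad\psi_0\le F(a),\qquad\A_\eps\psi_0\le\lambda_1F(a)\Phi .$$
So for a small constant $c_7\in(0,1)$, the function $\psi=c_7(I+\eps\A)^{-1}\psi_0$ satisfies $\cA\psi\le g\phi$.

\textbf{Step 3: A nondecreasing subsolution.} Let $V=(g\phi-\cA\psi)/(\psi+\eps)$, which is bounded and nonnegative, and let $\cB=\cA+V$. The function $w=\cB^{-1}V\ge0$ solves $\cA w=V(1-w)$. Testing with $(w-1)_+$ shows that $w\le1$. Hence $\bar\psi:=\cB^{-1}(g\phi)=\psi+\eps w$ lies between $\psi$ and $\psi+\eps$.

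Let $z$ solve $z_t+\cB F(z)=g\phi$ with $z(0)=0$. It is nondecreasing and lies below the stationary solution $\beta(\bar\psi)$. By \eqref{source}, $z(t)\le u(t)$. So \eqref{dual} gives
$$tF(u(t))\ge\cB^{-1}\big(tg\phi-z(t)\big)\ge\frac t2\,\psi-\AI\big(\beta(\psi+\eps)-tg\phi/2\big)_+ .$$
As $\eps\to0$, $\psi\to c_7\psi_0$ in $L^2$ and stays uniformly bounded, so the last term tends to $0$. Thus $F(u(t))\ge c_7\psi_0/2$, which proves (iii).
\end{proof}

\section{Necessity of the conditions on $F$}\label{s6}

We prove Theorem \ref{T2}. In this section constants may depend on $F$. We need two observations.

First, let $g$ be a positive function, $\Lambda>0$ and $n\ge1$. Then
\begin{equation}\label{hardy}
\sum_{i\ge n}g(\Lambda^ik)\le Cg(k)\ \text{ for all }k>0\quad\Longrightarrow\quad g(\Lambda^{ni}k)\le(C+1)\Big(\frac C{C+1}\Big)^ig(k).
\end{equation}
Indeed, $S(k)=\sum_{i\ge0}g(\Lambda^{ni}k)\le(C+1)g(k)$, so $S(\Lambda^nk)=S(k)-g(k)\le\frac C{C+1}S(k)$.

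Second, take an interior ball of radius $r_0$ tangent to $\partial\Omega$ at $x_0$, with inner normal $\mathbf n$. For $i\ge0$ let $B_i$ be the ball with centre $x_0+2^{-i}r_0\mathbf n$ and radius $2^{-i-3}r_0$. These balls are disjoint. If $i<j$, $x\in B_i$ and $y\in B_j$, then $|x-y|\asymp d(x)\asymp2^{-i}$ and $d(y)\asymp2^{-j}$. By (K4), the bounded functions $w_j=\AI\one_{B_j}/\mu(B_j)$ satisfy
\begin{equation}\label{martin}
w_j\ge c\,2^{i(N+\gamma-2s)}\ \text{ on }B_i\text{ for }i<j,\qquad\la w_j,\Phi\ra=1/\lambda_1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Sufficiency in (i) and (ii) is Theorem \ref{T1}.

(i) For $k>0$ let $u_0=\beta(kw_j)$. The solution is nonincreasing, so $\la F(u(t)),\Phi\ra\le k/\lambda_1$. At a time with $M(t)=\kappa M_0$, the lower bound in \eqref{GHP} then gives $M_0\le C\beta(Ck)$. Put $\Lambda=2^{N+\gamma-2s}$, so that $\mu(B_i)\asymp2^{-i(N+\gamma)}=\Lambda^{-i/p_*}$. Using \eqref{martin} and letting $j\to\infty$,
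$$\sum_{i\ge0}\Lambda^{-i/p_*}\beta(c\Lambda^ik)\le C\beta(Ck)\qquad\text{for all }k>0 .$$
Let $g(k)=k^{-1/p_*}\beta(k)$. Then $\sum_{i\ge0}g(\Lambda^ik)\le Cg(\Lambda^nk)$ for a fixed $n$ and all $k$. Dropping the terms $i\le n$ and renaming $k$ gives $\sum_{i\ge1}g(\Lambda^ik)\le Cg(k)$. By \eqref{hardy} and the monotonicity of $\beta$, there is $p>p_*$ with $\beta(\lambda k)\le C\lambda^{1/p}\beta(k)$ for all $\lambda\ge1$. This is \eqref{F1}.

(ii) Assume that \eqref{BH} holds uniformly. Since $\sup F(u(t))/\Phi\ge F(M(t))$, we have
\begin{equation}\label{two}
cF(M(t))\,\Phi\le F(u(t))\le C\la F(u(t)),\Phi\ra\,\Phi\qquad\text{whenever }M(t)\le\kappa M_0 .
\end{equation}
So \eqref{F1} holds by (i). Given $k>0$, take the constant datum $\beta(k)/\kappa$ and a time $t$ with $M(t)=\beta(k)$. By \eqref{two} and \eqref{dual},
$$u(t)\ge\beta(ck\Phi),\qquad\AI u(t)=\int_t^\infty F(u(\tau))\dd\tau\le C\beta(k)\Phi .$$
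Hence $\la\beta(ck\Phi),w_j\ra\le C\beta(k)$ for all $j$, and \eqref{martin} gives
$$\sum_{i\ge0}2^{i(\gamma-2s)}\beta(c\,2^{-i\gamma}k)\le C\beta(k).$$
Let $b_0=1-2s/\gamma\in[0,1)$, $g(k)=k^{-b_0}\beta(k)$ and $\Lambda=2^{-\gamma}$. The hypothesis of \eqref{hardy} holds for any $n\ge1$ with $\Lambda^n\le c$. So \eqref{Fb} holds for some $b\in(b_0,1]$. This is \eqref{F2} with $q=1/b$.

(iii) Let $k_j=(j!)^{-2}$ for $j\ge1$. Define $\beta$ by $\beta(0)=0$, $\beta'=(j+1)!$ on $(k_{j+1},k_j)$, and $\beta'=1$ on $(1,\infty)$. Then $\beta$ is finite and concave, and $F=\beta^{-1}$ is convex with $F'(0)=0$. Since $F(r)\le r$, solutions do not vanish in finite time.

Suppose that $h(t)\Phi\le F(u(t))\le Bh(t)\Phi$ for all large $t$. After changing $B\ge1$, we may assume that $h$ is a constant multiple of $\la F(u(t)),\Phi\ra$. Then $h$ is continuous, positive, and tends to $0$. Fix $L\ge2B$. For large $j$ choose $t_1<t_2$ with $h(t_1)=L^2k_j$ and $h(t_2)=Lk_j$. Then $F(u(t_1))-F(u(t_2))\ge k_j\Phi$, so $f=u(t_1)-u(t_2)\ge0$.

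On $\{\Phi\le1/(BL^2)\}$, which has positive measure, both values of $F(u)$ are at most $k_j$. There $f\ge(j+1)!\,k_j\Phi$. On $\{\Phi\ge1/L\}$ both values are at least $k_j$, and there $f\le j!\,BL^2k_j$. Hence, for $j$ large,
$$0<\la f,\Phi\ra\le2\la f,\Phi\wedge L^{-1}\ra .$$
By \eqref{dual}, $\AI f=\int_{t_1}^{t_2}F(u)\le CB\la f,\Phi\ra\Phi$. By Lemma \ref{trunc}(i) with $v=\Phi$ and $k=\vartheta=0$, $\E(\Phi\wedge L^{-1})\le\lambda_1/L$. So \eqref{CS} gives
$$\la f,\Phi\ra^2\le CBL^{-1}\la f,\Phi\ra^2,$$
with $C$ independent of $L$. This is false for large $L$.
\end{proof}

\section{Some examples}\label{s7}

Let $\gamma<2s$. This covers the Laplacian, the RFL, the CFL, and the SFL with $s>1/2$. None of the following nonlinearities satisfies \eqref{N1}.

\begin{itemize}
\item \textbf{A sum of powers.} For $F(u)=u^2+u^{10}$, Theorem \ref{T4} gives
$$F(u(t))\asymp\big(t^{-2}\wedge t^{-10/9}\big)\Phi\qquad\text{for }t\ge C\big(M_0^{-1}\wedge M_0^{-9}\big).$$
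\item \textbf{Weak degeneracy.} For $F(u)=u/\log(e+1/u)$, Theorem \ref{T1} gives $F(u(t))\asymp F(M(t))\Phi$ after the waiting time.
\item \textbf{Exponential behaviour.} The convex functions $e^u-1$ and $ue^{-1/u}$ are not doubling. Estimate \eqref{GHP} holds for them, with the same constants as for every convex $F$, since one can take $A=p=1$.
\item \textbf{Mixed slow and fast diffusion.} Let $F(u)=u^m+u^2$ with $0<m<1$, and assume (K4). Then \eqref{BH} holds uniformly, up to the extinction time, exactly when $m>p_*$.
\end{itemize}

\end{document}
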